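# When does a localic semiring have a spectrum?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manuell defined the localic and quantic spectra of a localic semiring by universal properties and constructed them for overt approximable semirings. We replace this sufficient condition by a necessary and sufficient condition for the localic spectrum to exist. A countably presented semiring has a localic spectrum if and only if upper Kuratowski convergence makes its closed prime ideals into a quasi-Polish space, and the spectrum is then this space. An arbitrary localic semiring has one if and only if the same condition holds after its presentation has been forced to be countable.

For spatial semirings we also prove the converse of Manuell's theorem: the quantale of ideals is the quantic spectrum only if the semiring is approximable. As an application, the ring of smooth functions on a closed manifold has a localic spectrum precisely when the dimension is at most one.

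## 0. Introduction

The spectra of Stone, Zariski, Gelfand and Hofmann–Lawson solve a common problem: each classifies continuously varying closed prime ideals of a semiring. Manuell [13, 14] takes this property as the definition of the *localic spectrum* of a localic semiring $R$. Allowing the primes to vary over quantales gives the *quantic spectrum*. Neither definition guarantees existence.

The main theorem of [13] states that if $R$ is overt and approximable, then the quantic spectrum is the quantale of ideals $\operatorname{Idl}(R)$, and so the localic spectrum is the frame of radical ideals $\operatorname{Rad}(R)$. It is also observed there that locally compact semirings have localic spectra. Sections 3.4 and 3.5 of [13] leave open whether the hypotheses can be weakened, whether a spectrum can exist without being given by ideals, and whether rings of smooth functions are approximable. A possible example of nonexistence is suggested without a full proof. We answer these questions by determining exactly when the localic spectrum exists.

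**The localic spectrum.** A net of closed prime ideals $P_i$ *converges* to a closed prime $P$, in the upper Kuratowski sense, if every $f\notin P$ has a neighbourhood which is eventually disjoint from $P_i$. Let $\Pr(R)$ be the space of closed primes, where a set is open if every net converging to one of its members eventually lies in it.

**Theorem A.** *A countably presented localic semiring $R$ (for instance, a Polish ring) has a localic spectrum if and only if*

1. *the set $\upsilon=\{(P,f)\mid f\notin P\}$ is open in $\Pr(R)\times R$, and*
2. *the space $\Pr(R)$ is quasi-Polish.*

*In this case the spectrum is $\Pr(R)$, with universal element $\upsilon$.*

*An arbitrary localic semiring has a localic spectrum if and only if it satisfies (1) and (2) in some, equivalently every, Boolean-valued universe in which a given presentation of it becomes countable.*

Condition (1) takes the place of approximability, while (2) is a completeness condition which does not follow from (1). The theorem shows in particular that the spectrum of a countably presented semiring is spatial and countably presented whenever it exists. The proof applies to all the generalised presentations of [13, §3.1] whose locales of generators and relations are countably presented.

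**The quantic spectrum.** For spatial semirings, the conclusion of Manuell's theorem already implies its hypothesis.

**Theorem B.** *If $R$ is spatial, then $\operatorname{Idl}(R)$ is the quantic spectrum of $R$ if and only if $R$ is approximable. If $R$ is a Polish ring with a neighbourhood base of ideals at $0$, then it has a quantic spectrum if and only if it is approximable.*

The following examples show how the possibilities differ. Here $M$ is a closed manifold of dimension at least two.

| Semiring | Localic spectrum | Quantic spectrum |
|---|---|---|
| $\mathbb Z_p[[x]]$ | exists, but is not $\operatorname{Rad}(R)$ | does not exist |
| $C^k(M)$, $1\le k<\infty$ | $M$ | does not exist |
| $C^\infty(S^1)$ | $S^1\times\mathbb S$, which is not $\operatorname{Rad}(R)$ | not given by $\operatorname{Idl}(R)$ |
| $C^\infty(M)$ | does not exist | does not exist |

**Limitations.** Unlike [13], we use excluded middle and the axiom of choice. We also do not obtain a criterion for the existence of the quantic spectrum of a general localic semiring.

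**Earlier work.** For a presentation with no relations, the existence problem is that of exponentiability, solved by Day and Kelly [5] for spaces and by Hyland [8] for locales. De Brecht [3] studies spaces of closed primes for the different class of coPolish rings. Our tools are adapted from familiar ones. The passage from points to Boolean-valued points is a standard use of Shoenfield absoluteness; see Chen [4] for the wider relationship between locales and descriptive set theory. Lemma 2.3 combines a Hurewicz-style exhaustion argument, as in Solecki [15], with Isbell's use of dense sublocales to detect nontrivial intersections [9]. We also use Artin gluing and Joyal–Tierney descent [12].

### Outline

Section 1 collects the background. Section 2 compares disjointness for locales with disjointness on points. Theorem A is proved in Section 3 and Theorem B in Section 4. Section 5 contains the examples.

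## 1. Background

All semirings and quantales are commutative, and all quantales are two-sided. Since we work classically, every locale is overt. We write $\mathcal OY$ for the frame of a locale $Y$, $\mathbb S$ for Sierpiński space and $A\between B$ when $A$ meets $B$. See [11, Part C] for general locale theory.

### 1.1 The spectrum functors

Let $R$ be a localic semiring and $Q$ a quantale. The set $\overline{\mathrm{OPAI}}_R(Q)$ of *open prime anti-ideals over $Q$* consists of those $u\in Q\otimes\mathcal OR$ satisfying
$$u(0)=0,\qquad u(1)=1,\qquad u(x+y)\le u(x)\vee u(y),\qquad u(xy)=u(x)u(y).$$
Here $u(x+y)$ is the image of $u$ in $Q\otimes\mathcal O(R\times R)$ under the map induced by addition, and similarly for the other terms. The *quantic spectrum* is a representing object for this functor. The *localic spectrum* is a representing object for the presheaf $\mathrm{OPAI}_R(Y)=\overline{\mathrm{OPAI}}_R(\mathcal OY)$ on locales. If the former exists, its localic reflection is the latter.

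Suppose $R$ is spatial. Then $\operatorname{Idl}(R)$ is the quantale of closed ideals and $\operatorname{Rad}(R)$ is the frame of closed radical ideals. The points of $\operatorname{Rad}(R)$ are the closed primes. By [13, §3.4], each open prime anti-ideal $u=\bigvee_k q_k\otimes a_k$ gives a quantale homomorphism
$$\bar u\colon\operatorname{Idl}(R)\to Q,\qquad \bar u(I)=\bigvee\{q_k\mid I\between a_k\},$$
naturally in $Q$. We say that $\operatorname{Idl}(R)$ *is the quantic spectrum* if $u\mapsto\bar u$ is bijective for every $Q$. We say that $\operatorname{Rad}(R)$ *is the localic spectrum* if it is bijective for every frame $Q$.

An open $s\subseteq R$ is *saturated* if $xy\in s$ implies $x\in s$. For a closed set $V$, let $\pi(V)$ be the largest open contained in all saturated opens meeting $V$. Then $R$ is *approximable* if $s=\bigcup_{V\between s}\pi(V)$ for every saturated open $s$.

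### 1.2 Quasi-Polish spaces

A locale is *countably presented* if it is a sublocale of $\mathbb S^{\mathbb N}$ obtained by imposing countably many inequalities between opens. Such locales are spatial, and the corresponding sober spaces are exactly de Brecht's *quasi-Polish spaces* [2, 6, 7]. We identify the two notions.

Polish spaces are quasi-Polish, and quasi-Polish spaces are second countable Baire spaces. The class is closed under finite limits, finite coproducts and the imposition of countably many further inequalities. In particular, it is closed under taking locally closed sublocales. By spatiality, these constructions agree with their topological counterparts.

### 1.3 Boolean-valued sets and descent

Every nontrivial locale $Y$ has a nontrivial Boolean sublocale $Y_{\neg\neg}$.

Let $E$ be a nontrivial Boolean locale and put $B=\mathcal OE$. The Boolean-valued universe $V^B$ satisfies ZFC and the maximum principle: an existential statement of truth value $1$ has a witness of truth value $1$. Its category of sets is equivalent to that of sheaves on $E$ [1]. Locales in $V^B$ therefore correspond to locales over $E$ [12]. Reading a presentation of $Y$ in $V^B$ gives the locale corresponding to $Y\times E\to E$.

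We need two further results.

- **Shoenfield absoluteness** [10, Theorem 25.20]. If $\Phi$ is arithmetical in a fixed subset of $\mathbb N$ and the statement $\forall x\subseteq\mathbb N\;\exists y\subseteq\mathbb N\;\Phi(x,y)$ is true, then this statement has truth value $1$ in $V^B$.
- **Descent** [12]. Open surjections of locales are stable under pullback, are the coequalisers of their kernel pairs and are effective descent morphisms for locales.

## 2. Avoiding a continuous map

Throughout this section $p\colon C\to T$ is a continuous map of quasi-Polish spaces.

**Definition 2.1.** A locale map $w\colon Y\to T$ *avoids* $C$ if $Y\times_T C$ is the trivial locale $0$.

A point avoids $C$ exactly when it lies outside $p(C)$. The first lemma says that these points determine which inequalities hold for all maps avoiding $C$.

**Lemma 2.2.** *Suppose $w\colon Y\to T$ avoids $C$. If $U,V\in\mathcal OT$ and $U\setminus V\subseteq p(C)$, then $w^*U\le w^*V$.*

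*Proof.* Put $K=U\setminus V$. If the inequality fails, the preimage of $K$ in $Y$ is nontrivial, so it has a nontrivial Boolean sublocale $E$. Write $B=\mathcal OE$.

Embed $K$ in $\mathbb S^{\mathbb N}$. Using the graph of $p$, embed $p^{-1}K$ in $\mathbb S^{\mathbb N}\times\mathbb S^{\mathbb N}$ so that $p$ becomes the first projection. We may take both sublocales to be defined by countably many inequalities. Their points are then described by formulae $\Phi(x)$ and $\Psi(x,y)$ which are arithmetical in a code for these inequalities. Since $K\subseteq p(C)$, we have
$$\forall x\;\exists y\;\big(\Phi(x)\implies\Psi(x,y)\big).$$
By Shoenfield absoluteness, this holds in $V^B$.

The map $E\to K$ is a sequence in $B$ satisfying the inequalities defining $K$. In other words, it is a $B$-valued subset $x$ of $\mathbb N$ for which $\Phi(x)$ has value $1$. The maximum principle gives a $y$ for which $\Psi(x,y)$ has value $1$, and this is a lift of $E\to K$ to $p^{-1}K$. So $E$ maps to $Y\times_T C=0$, a contradiction. ∎

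The second lemma says that countably many relations suffice to avoid $C$.

**Lemma 2.3.** *Every sublocale $Z$ of $T$ which avoids $C$ is contained in a countably presented sublocale which avoids $C$.*

*Proof.* Let $Z$ be defined by a family of inequalities $U_i\le V_i$, and put $K_i=p^{-1}(U_i\setminus V_i)$. Let $N$ be the union of all opens of $C$ which can be covered by countably many of the $K_i$. As $C$ is second countable, $N$ can itself be so covered.

Suppose the closed set $D=C\setminus N$ is nonempty. Each $K_i\cap D$ has empty interior in $D$. Indeed, if $O$ is open in $C$ and $O\cap D\subseteq K_i$, then $O\subseteq N\cup K_i$, whence $O\subseteq N$. It follows that
$$D\cap p^{-1}U_i\le\neg\neg(D\cap p^{-1}V_i)$$
in $\mathcal OD$ for every $i$. Thus $D_{\neg\neg}\to C\to T$ factors through $Z$. This gives a map from a nontrivial locale to $Z\times_T C=0$, which is impossible.

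Therefore countably many of the $K_i$ cover $C$. The corresponding inequalities define a countably presented sublocale $Z'\supseteq Z$. The locale $Z'\times_T C$ is countably presented and has no points, so it is trivial. ∎

## 3. The existence of the localic spectrum

### 3.1 Presentations and names

A *generalised presentation* [13, §3.1] consists of locales $G$ and $H$ and maps $\alpha,\beta\colon\mathcal O(Y\times G)\to\mathcal O(Y\times H)$ natural in $Y$. It defines a presheaf
$$F(Y)=\{u\in\mathcal O(Y\times G)\mid\alpha u=\beta u\}.$$
The presheaf $\mathrm{OPAI}_R$ has this form, with $G=R$ and $H=1\sqcup1\sqcup R^2\sqcup R^2$. In Sections 3.1–3.3 we assume that $G$ and $H$ are quasi-Polish.

**Definition 3.1.** Let $X=F(1)$, a set of opens of $G$. A net $u_i$ in $X$ *K-converges* to $u\in X$ if each point of $u$ has a neighbourhood eventually contained in $u_i$. A subset of $X$ is *open* if every net K-converging to one of its members eventually lies in it. We put
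$$\upsilon=\{(u,g)\in X\times G\mid g\in u\}.$$

For $F=\mathrm{OPAI}_R$, taking complements identifies $X$ with $\Pr(R)$.

Fix a countable base $\mathcal B$ of $G$. Let $W=\mathbb S^{\mathcal B}$, whose frame is freely generated by elements $[a]$ for $a\in\mathcal B$. Put
$$\omega=\bigvee_{a\in\mathcal B}[a]\otimes a\in\mathcal O(W\times G).$$
We call a map $w\colon Y\to W$ a *name* for the open $u_w=(w\times G)^*\omega$. Every open of $Y\times G$ can be written as $\bigvee_{a\in\mathcal B}q_a\otimes a$, and so has a name. A point $x\subseteq\mathcal B$ of $W$ names the open $u_x=\bigcup x$.

Two opens $A,A'$ of a locale are equal exactly when the locally closed sublocale $(A\vee A')\setminus(A\wedge A')$ is trivial. We call this the sublocale *where they differ*. Its formation commutes with pullback.

Let $C\subseteq W\times H$ be the sublocale where $\alpha\omega$ and $\beta\omega$ differ, with its projection to $W$. It is quasi-Polish, and naturality of $\alpha$ and $\beta$ gives
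$$u_w\in F(Y)\iff w\text{ avoids }C.\tag{$*$}$$
A locale is trivial if an open sublocale and its closed complement are both trivial. Hence $(*)$ may be checked separately on complementary open and closed sublocales of $Y$.

### 3.2 Necessity

Suppose $F$ is represented by a locale $Z$ with universal element $\upsilon_Z$. We do not yet know that $Z$ is spatial, or even second countable.

**Lemma 3.2.** *Every name $w\colon Z\to W$ for $\upsilon_Z$ is a sublocale embedding.*

*Proof.* For $s\in\mathcal OZ$, let $\nu(s)$ be the largest element of the subframe $w^*(\mathcal OW)$ below $s$. The map $\nu$ preserves finite meets, so the Artin gluing
$$\mathcal OY=\{(s,t)\in\mathcal OZ\times\mathcal OZ\mid t\le\nu(s)\}$$
is a subframe of the product. The two projections define maps $i,j\colon Z\to Y$. These are the open sublocale given by $(1,0)$ and its closed complement, respectively.

The frame map $U\mapsto(w^*U,w^*U)$ defines $w'\colon Y\to W$ with $w'i=w'j=w$. By $(*)$, we have $u_{w'}\in F(Y)$. Let $r\colon Y\to Z$ classify this element. Both $ri$ and $rj$ classify $\upsilon_Z$, so both are the identity. Hence $r^*s=(s,s)$ for every $s\in\mathcal OZ$. This forces $s\le\nu(s)$, so $w^*$ is surjective. ∎

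**Lemma 3.3.** *The locale $Z$ is countably presented.*

*Proof.* Regard $Z$ as a sublocale of $W$ by Lemma 3.2. It avoids $C$, so Lemma 2.3 gives a countably presented $Z'\supseteq Z$ which avoids $C$. By $(*)$, the inclusion of $Z'$ names an element of $F(Z')$. This element restricts to $\upsilon_Z$, so its classifying map $Z'\to Z$ is a retraction. Thus $Z$ is the equaliser of two maps $Z'\to Z'$, and is countably presented. ∎

**Proposition 3.4.** *If $F$ is representable, then $X$ is quasi-Polish and $\upsilon$ is open in $X\times G$.*

*Proof.* By Lemma 3.3, $Z$ is a quasi-Polish space. Its set of points is $F(1)$, and $\upsilon_Z$ is an open subset of $Z\times G$ whose underlying set is $\upsilon$. It suffices to show that convergence in $Z$ is K-convergence, for then $Z=X$ as spaces.

Convergence in $Z$ implies K-convergence because $\upsilon_Z$ is open. Conversely, let $(u_i)_{i\in I}$ K-converge to $u$. Give $I^+=I\cup\{\infty\}$ the topology in which the points of $I$ are isolated and the tails determine the neighbourhoods of $\infty$. Define
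$$w(i)=\{a\in\mathcal B\mid a\subseteq u_i\},\qquad w(\infty)=\{a\in\mathcal B\mid a\subseteq u\text{ and eventually }a\subseteq u_i\}.$$
This is a continuous map $I^+\to W$. The point $w(i)$ names $u_i$, and $w(\infty)$ names $u$ by K-convergence.

The map $w$ avoids $C$ on the discrete open $I$ and on its closed complement, which is a single point. So $u_w\in F(I^+)$. Since $Z$ is sober, the classifying map is a continuous function $I^+\to Z$. It sends $i$ to $u_i$ and $\infty$ to $u$, so $u_i$ converges to $u$ in $Z$. ∎

### 3.3 Sufficiency

**Proposition 3.5.** *If $X$ is quasi-Polish and $\upsilon$ is open in $X\times G$, then $(X,\upsilon)$ represents $F$.*

*Proof.* By naturality, $\alpha\upsilon$ and $\beta\upsilon$ have the same fibre over each point of $X$. Since $X\times H$ is spatial, they are equal. Thus $\upsilon\in F(X)$.

*A map on names.* Let $N\subseteq W$ be the subspace of points outside the image of $C$. These are the names of elements of $X$. The function $N\to X$ given by $x\mapsto u_x$ is continuous. Indeed, if $x_i\to x$ and $g\in u_x$, then $g\in a$ for some $a\in x$, and eventually $a\in x_i$. So $u_{x_i}$ K-converges to $u_x$.

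Present $X$ as a sublocale of $\mathbb S^{\mathbb N}$. A map into $\mathbb S^{\mathbb N}$ is a sequence of opens, and opens of $N$ extend to $W$. We may therefore choose a continuous map
$$q\colon W\to\mathbb S^{\mathbb N}\quad\text{with }q(x)=u_x\text{ for all }x\in N.$$

*Existence.* Let $Y$ be any locale, let $u\in F(Y)$ and choose a name $w$ for $u$. Then $w$ avoids $C$. If $U\le V$ is one of the inequalities defining $X$, then $q^{-1}U\setminus q^{-1}V$ is disjoint from $N$. By Lemma 2.2, we have $(qw)^*U\le(qw)^*V$. So $qw$ factors through a map $h\colon Y\to X$.

Extend $\upsilon$ to an open $\tilde\upsilon$ of $\mathbb S^{\mathbb N}\times G$. The opens $\omega$ and $(q\times G)^*\tilde\upsilon$ agree on $N\times G$, which is the complement of the image of $C\times G\to W\times G$. Since $w\times G$ avoids $C\times G$, two applications of Lemma 2.2 give
$$(h\times G)^*\upsilon=(w\times G)^*(q\times G)^*\tilde\upsilon=(w\times G)^*\omega=u.$$

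*Independence of the name.* Suppose $w'$ is another name for $u$. Let $C'\subseteq W\times W\times G$ be the sublocale where the two pullbacks of $\omega$ differ. Then $(w,w')$ avoids
$$(C\times W)\sqcup C'\to W\times W.$$
A point outside the image of this map is a pair of names for the same element of $X$, and $q$ takes the same value on both. Applying Lemma 2.2 to the two pullbacks of each open of $\mathbb S^{\mathbb N}$ gives $qw=qw'$.

*Uniqueness.* Choose a name $n\colon X\to W$ for $\upsilon$. Checking on points shows that $qn$ is the inclusion of $X$. If $h'\colon Y\to X$ satisfies $(h'\times G)^*\upsilon=u$, then $nh'$ is a name for $u$. Hence $qnh'=qw$, and so $h'=h$. ∎

Together, the two propositions give our main result in the countable case.

**Theorem 3.6.** *A generalised presentation with $G$ and $H$ quasi-Polish defines a representable presheaf if and only if $X$ is quasi-Polish and $\upsilon$ is open. The presheaf is then represented by $(X,\upsilon)$.*

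Openness of $\upsilon$ says exactly that topological convergence in $X$ implies K-convergence. Thus the two conditions together say that *K-convergence is the convergence of a quasi-Polish topology*. This is the form we use in examples.

### 3.4 Arbitrary localic semirings

Let $R$ be any localic semiring, and fix a presentation of $\mathcal OR$. Let $B$ be any nontrivial complete Boolean algebra for which this presentation is countable in $V^B$. For example, if it has size at most an infinite cardinal $\kappa$, we may take the regular open algebra of $\kappa^{\mathbb N}$. Write $E$ for the locale with frame $B$, and $R^B$ for the countably presented semiring in $V^B$ corresponding to $R\times E\to E$.

**Theorem 3.7.** *The semiring $R$ has a localic spectrum if and only if, with truth value $1$ in $V^B$, the space $\Pr(R^B)$ is quasi-Polish and $\upsilon$ is open. The spectrum is then obtained from $\Pr(R^B)$ by descent along $E\to1$.*

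*Proof.* Put $F=\mathrm{OPAI}_R$. Theorem 3.6 holds in $V^B$, so the stated condition says that $R^B$ has a localic spectrum there. For a locale $Y$ over $E$ we have $Y\times_E(R\times E)=Y\times R$. By Section 1.3, the condition is therefore equivalent to representability of $Y\mapsto F(Y)$ on locales over $E$.

If $F$ is represented by $X$, then this restricted presheaf is represented by $X\times E$.

Conversely, suppose it is represented by $Z\to E$. Then
$$\operatorname{Hom}(Y,Z)\cong F(Y)\times\operatorname{Hom}(Y,E)$$
naturally in $Y$. The formula $((u,e),e')\mapsto(u,e')$ defines a descent datum $Z\times E\to Z$ for the open surjection $E\to1$. By effective descent, there is a locale $X$ and an isomorphism $X\times E\cong Z$ over $E$ respecting the descent data. For each $e\colon Y\to E$, this gives a bijection $\operatorname{Hom}(Y,X)\cong F(Y)$. Compatibility with the descent data says that it is independent of $e$. So the presheaves $\operatorname{Hom}(-,X)$ and $F$ are naturally isomorphic on the locales admitting a map to $E$.

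If $A$ is either of these presheaves and $Y$ is any locale, then
$$A(Y)\to A(Y\times E)\rightrightarrows A(Y\times E\times E)$$
is an equaliser. For $\operatorname{Hom}(-,X)$, this holds because $Y\times E\to Y$ is an open surjection. For $F$, opens descend along the open surjection $Y\times E\times R\to Y\times R$, and the equation $\alpha u=\beta u$ may be checked after pullback along the surjection $Y\times E\times H\to Y\times H$. The isomorphism thus extends naturally to all $Y$. ∎

This completes the proof of Theorem A.

## 4. When is the spectrum given by ideals?

We now turn to Theorem B.

**Theorem 4.1.** *For a spatial localic semiring $R$, the following are equivalent:*

1. *$R$ is approximable;*
2. *$\operatorname{Idl}(R)$ is the quantic spectrum of $R$;*
3. *some $u\in\overline{\mathrm{OPAI}}_R(\operatorname{Idl}(R))$ satisfies $\bar u=\mathrm{id}$.*

*Proof.* The implication (1) ⇒ (2) is the main theorem of [13], and (2) ⇒ (3) is immediate.

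Assume (3) and write $u=\bigvee_k I_k\otimes a_k$. The sets $s_k=\{h\mid hR\between a_k\}$ are open. Applying $\bar u=\mathrm{id}$ to a closed principal ideal gives
$$\overline{hR}=\bigvee\{I_k\mid h\in s_k\}.$$

Let $s$ be a saturated open and $f\in s$. A join of closed ideals is the closure of their sum. So there are indices $k_1,\dots,k_n$ such that $f$ lies in $t=s_{k_1}\cap\dots\cap s_{k_n}$ and $s$ meets $V=I_{k_1}\vee\dots\vee I_{k_n}$.

For every $h\in t$ we have $V\subseteq\overline{hR}$. A saturated open meeting $V$ therefore meets $hR$, and so contains $h$. Hence $f\in t\subseteq\pi(V)$ with $V\between s$. This proves approximability, since the inclusion $\pi(V)\subseteq s$ always holds when $V\between s$. ∎

**Corollary 4.2.** *Let $R$ be a Polish ring with a neighbourhood base of ideals at $0$. Then $R$ has a quantic spectrum if and only if it is approximable.*

*Proof.* Only necessity remains. Choose a decreasing base of open ideals $J_n$. Pulling back the universal anti-ideal of the discrete ring $R/J_n$ gives
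$$u_n=\bigvee_{f\in R}\big((fR+J_n)/J_n\big)\otimes(f+J_n)\in\overline{\mathrm{OPAI}}_R(\operatorname{Idl}(R/J_n)).$$
These elements are compatible, and $\bar u_n(I)=(I+J_n)/J_n$.

The resulting map $\operatorname{Idl}(R)\to\varprojlim_n\operatorname{Idl}(R/J_n)$ is injective, because $I=\bigcap_n(I+J_n)$ for closed $I$. To see that it is surjective, take ideals $I_n\supseteq J_n$ with $I_n=I_{n+1}+J_n$. Any $x_n\in I_n$ extends to a sequence $x_m\in I_m$, for $m\ge n$, with $x_{m+1}-x_m\in J_m$. Since a Polish abelian group is complete, this sequence converges. Its limit lies in $\bigcap_m I_m$ and is congruent to $x_n$ modulo $J_n$. So the map is an isomorphism.

If $\overline{\mathrm{OPAI}}_R$ is representable, it preserves limits. The $u_n$ then come from some $u$ over $\operatorname{Idl}(R)$. Naturality gives $\bar u_n\bar u=\bar u_n$ for all $n$, so $\bar u=\mathrm{id}$ and Theorem 4.1 applies. ∎

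There is a corresponding criterion for radical ideals. Write $\sqrt h$ for the least closed radical ideal containing $h$.

**Corollary 4.3.** *Let $R$ be countably presented. Then $\operatorname{Rad}(R)$ is the localic spectrum if and only if it is countably presented and, for every closed prime $P$ and every $f\notin P$, there is a $g\notin P$ with $g\in\sqrt h$ for all $h$ near $f$.*

*Proof.* Countable presentability is necessary by Lemma 3.3, so assume it. Then $\operatorname{Rad}(R)$ is the frame of a quasi-Polish topology on the closed primes, with basic opens $D(g)=\{P\mid g\notin P\}$. By Theorem 3.6, it is the spectrum exactly when convergence in this Zariski topology is K-convergence.

K-convergence always implies Zariski convergence. The converse says that whenever $f\notin P$, some $D(g)$ containing $P$ lies in $D(h)$ for all $h$ near $f$. By spatiality, $D(g)\subseteq D(h)$ is equivalent to $g\in\sqrt h$. ∎

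## 5. Some spectra, and some semirings without one

In this section convergence of primes means K-convergence. Equivalently, $P_i\to P$ if $P$ contains every limit, along a subnet, of elements $f_i\in P_i$.

**Example 5.1.** The ring $R=\mathbb Z_p[[x]]$ is compact Hausdorff. The exponentials in its generalised presentation therefore exist, and it has a localic spectrum.

Every neighbourhood of $x$ contains infinitely many of the elements $x-p^j$. These generate distinct closed primes, and unique factorisation shows that only $0$ lies in infinitely many of them. So the condition of Corollary 4.3 fails for $P=0$ and $f=x$. The localic spectrum is not $\operatorname{Rad}(R)$, which answers the question about locally compact semirings in [13, §3.4]. In particular, $R$ is not approximable. By Corollary 4.2, it has no quantic spectrum.

### 5.1 Banach algebras

**Proposition 5.2.** *Let $A$ be a separable commutative unital complex Banach algebra whose closed primes are all maximal. Then its localic spectrum is its character space with the Gelfand topology.*

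*Proof.* The character space is compact and metrisable, so by Theorem 3.6 we need only compare convergences. If $\chi_i\to\chi$ pointwise, then $\ker\chi_i\to\ker\chi$, because characters have norm $1$.

Conversely, suppose $\ker\chi_i\to\ker\chi$ and a subnet of $\chi_i$ converges pointwise to $\chi'$. For $f\in\ker\chi'$, the elements $f-\chi_i(f)\in\ker\chi_i$ tend to $f$ along this subnet. Hence $\ker\chi'\subseteq\ker\chi$, and so $\chi'=\chi$. Compactness now gives $\chi_i\to\chi$. ∎

The spectra in the next result arise neither from local compactness of the ring nor as reflections of quantic spectra.

**Proposition 5.3.** *Let $M$ be a closed manifold and $1\le k<\infty$. The localic spectrum of $C^k(M,\mathbb C)$ is $M$. If $\dim M\ge2$, there is no quantic spectrum.*

*Proof.* By compactness, a closed prime $P$ lies in the ideal $\mathfrak m_t$ of functions vanishing at some $t\in M$. A function vanishing near $t$ is annihilated by a bump function outside $\mathfrak m_t$, so it lies in $P$. By the usual cut-off estimate, the closure of these functions contains every function with zero $k$-jet at $t$. Thus $f^{k+1}\in P$ for each $f\in\mathfrak m_t$, and $P=\mathfrak m_t$. The first claim follows from Proposition 5.2.

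Now suppose $\dim M\ge2$ and $(S,\upsilon)$ is a quantic spectrum. Fix $t\in M$ and a plane $\Pi\subseteq T_tM$. Let $\mathbb D=\{0<\epsilon<1\}$ be the quantale with $\epsilon^2=0$. For any space $Y$, the quantale $\mathbb D\otimes\mathcal OY$ consists of the lower semicontinuous functions $Y\to\mathbb D$, with pointwise operations. Each $v\in\Pi$ therefore gives an open prime anti-ideal
$$u_v(f)=\begin{cases}1&\text{if }f(t)\ne0,\\ \epsilon&\text{if }f(t)=0\text{ and }df_t(v)\ne0,\\0&\text{otherwise.}\end{cases}$$

Let $h_v\colon S\to\mathbb D$ classify $u_v$. The $u_v$ all agree modulo $\epsilon$, and hence so do the $h_v$. It follows that the pointwise join $h_v\vee h_w$ is a quantale homomorphism. It classifies $u_v\vee u_w$, which is the same for every basis $v,w$ of $\Pi$. So $h=h_v\vee h_w$ is independent of the basis.

Take a real-valued $f\in\mathfrak m_t$ with $df_t|_\Pi\ne0$. Since $(u_v\vee u_w)(f)\ne0$, there is a rectangle $s\otimes a\le\upsilon$ with $f\in a$ and $h(s)\ne0$. The open $a$ contains a real-valued $f'\in\mathfrak m_t$ such that $df_t$ and $df'_t$ have distinct lines as their kernels in $\Pi$. Choose $v$ and $w$ spanning these lines. Then $h_v(s)\le u_v(f)=0$ and $h_w(s)\le u_w(f')=0$. This contradicts $h(s)\ne0$. ∎

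### 5.2 Smooth functions

**Theorem 5.4.** *Let $M$ be a closed manifold and give $R=C^\infty(M,\mathbb R)$ its Fréchet topology. Then $R$ has a localic spectrum if and only if $\dim M\le1$. In dimension one the spectrum is $M\times\mathbb S$, and it is not $\operatorname{Rad}(R)$. In particular, $R$ is not approximable in any positive dimension.*

*Proof.* In dimension zero, $R$ is a finite power of $\mathbb R$ and K-convergence is that of the discrete space $M$.

*Dimension one.* As in Proposition 5.3, a closed prime lies in some $\mathfrak m_t$ and contains the functions vanishing near $t$. Their closure is the ideal $\mathfrak m_t^\infty$ of functions flat at $t$ [16]. By Borel's lemma, $R/\mathfrak m_t^\infty\cong\mathbb R[[x]]$. The closed primes are thus $\mathfrak m_t$ and $\mathfrak m_t^\infty$, which we label $(t,0)$ and $(t,1)$ respectively.

Nonvanishing of a given derivative is an open condition on the point and the function together. So convergence in $M\times\mathbb S$ implies K-convergence.

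Conversely, let $(t_i,e_i)$ K-converge to $(t,e)$. Testing against bump functions at $t$ shows that $t_i\to t$. If $e=1$, choose $f$ with a simple zero at $t$. The functions $f-f(t_i)\in\mathfrak m_{t_i}$ tend to $f\notin\mathfrak m_t^\infty$, so $e_i=1$ eventually. By Theorem 3.6, the spectrum is $M\times\mathbb S$.

The open $M\times\{1\}$ is not Zariski open, since $\bigcap_t\mathfrak m_t=0$. Hence the spectrum is not $\operatorname{Rad}(R)$.

*Higher dimensions.* Taking Taylor series at a point along a coordinate plane gives a continuous homomorphism $j\colon R\to A=\mathbb R[[x,y]]$, where $A$ has the product topology. It is surjective by Borel's lemma and open by the open mapping theorem. Let $\mathfrak m=(x,y)$. For $r\ge1$ and $\delta\ne0$, put
$$P=j^{-1}(xA),\qquad P_{r,\delta}=j^{-1}\big((x^r-\delta y)A\big).$$
These are closed primes, being kernels of continuous homomorphisms into a power series ring in one variable.

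We claim that $P_{r,\delta}\to P$ as $\delta\to0$, for each fixed $r$. Let $h\in A\setminus xA$. Then $A/(h,x^r)$ has some finite dimension $n$. The quantity
$$d(h',g)=\dim A/\big((h',g)+\mathfrak m^{n+1}\big)$$
is the corank of a finite matrix depending continuously on $(h',g)$. It is therefore at most $n$ near $(h,x^r)$. But if $g=x^r-\delta y$ and $h'\in gA$, then $d(h',g)=\dim\mathbb R[[x]]/(x^{n+1})=n+1$. So some neighbourhood of $h$ misses $(x^r-\delta y)A$ for all small $\delta$. Pulling back along $j$ proves the claim.

Suppose $\upsilon$ is open, and choose $f$ with $j(f)=y$. As $f\notin P$, there are open neighbourhoods $a$ of $f$ and $O$ of $P$ such that every prime in $O$ misses $a$. Since $j$ is open, $j(a)$ contains $y+\mathfrak m^r$ for some $r$. For small $\delta$, the prime $P_{r,\delta}$ lies in $O$. Yet it meets $a$, because $y-x^r/\delta\in j(a)$. So $\upsilon$ is not open, and Theorem 3.6 shows that there is no spectrum. ∎

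### 5.3 The completeness condition

Our last example shows that condition (2) of Theorem A cannot be dropped.

**Example 5.5.** Let $D=\mathbb Q\cap[0,1]$. Let $L$ be the space of finite positive Borel measures on $[0,1]$ with integer mass at each point of $D$, in the weak topology. The map $\mu\mapsto\mu(K)$ is upper semicontinuous for closed $K$, so each condition $n<\mu(\{d\})<n+1$ defines an $F_\sigma$ set. Thus $L$ is a $G_\delta$ in the space of all finite positive measures, and is Polish.

Adjoin two isolated points to form $R=L\sqcup\{\mathbf0,\infty\}$. Multiplication on $L$ is addition of measures, $\mathbf0$ is absorbing, and $\infty\cdot x=\infty$ for $x\ne\mathbf0$. The additive identity is $\mathbf0$, and the sum of any two elements other than $\mathbf0$ is $\infty$. This makes $R$ a Polish semiring.

*The closed primes.* One of these is $P_*=\{\mathbf0\}$, and every other contains $\infty$. The complement of a closed prime $P$ contains a neighbourhood of the zero measure, which is the multiplicative unit. It therefore contains every $\mu$ without rational atoms, since such a $\mu$ is the $n$th power of $\mu/n$. A general $\mu\in L$ has finitely many rational atoms. So it lies in $P$ exactly when one of them belongs to
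$$K=\{z\in[0,1]\mid\delta_z\in P\}.$$
The set $K$ is compact, since $z\mapsto\delta_z$ is continuous, and it is contained in $D$. Conversely, each compact $K\subseteq D$ gives a closed prime
$$P_K=\{\mathbf0,\infty\}\cup\{\mu\in L\mid\mu(K)\ge1\}.$$

*Convergence.* We claim that $P_{K_i}\to P_K$ exactly when each neighbourhood of $K$ in $[0,1]$ eventually contains $K_i$. Assume the latter and take $\mu\notin P_K$. Then $\mu(K)=0$, so $\mu(K')<1$ for some closed neighbourhood $K'$ of $K$. The open set $\{\mu'\mid\mu'(K')<1\}$ eventually misses $P_{K_i}$. Conversely, if the condition fails, then along a subnet there are $d_i\in K_i$ tending to some $z\notin K$. This gives $\delta_{d_i}\to\delta_z\notin P_K$.

A net converges to $P_*$ only if it is eventually $P_*$, and terms equal to $P_*$ never obstruct convergence. So K-convergence is the convergence of the topology with basic opens
$$\Box U=\{P_*\}\cup\{P_K\mid K\subseteq U\}\qquad(U\subseteq[0,1]\text{ open}).$$
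Thus condition (1) holds.

*Failure of completeness.* Impose $\Box\emptyset\le0$ and $\Box(U\cup V)\le\Box U\vee\Box V$, where $U$ and $V$ range over finite unions of rational open intervals. These countably many inequalities cut out the $P_K$ with $K$ a singleton. That subspace is homeomorphic to $D$, which is not a Baire space. Hence $\Pr(R)$ is not quasi-Polish, and $R$ has no localic spectrum.

Theorem A gives a necessary condition for the quantic spectrum to exist, and Example 5.1 and Proposition 5.3 show that it is not sufficient. We do not know an exact criterion for the quantic spectrum in general.
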